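\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dbar}{\overline{\mathbb{D}}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{Area}

\begin{document}

\title[Nonorientable minimal surfaces in $\Sph^4$]{Nonorientable minimal surfaces in the $4$-sphere from a maximization problem on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
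We give a short, self-contained proof of the theorem of Karpukhin, Kusner, McGrath, and Stern that every closed nonorientable surface has a minimal embedding in $\Sph^4$ by first eigenfunctions, with area less than $8\pi$.

We maximize the mass of a measure on a fixed disk, subject to one Neumann and three mixed eigenvalue constraints, while the arcs carrying the boundary conditions are free to move and to disappear. One application of the Hahn--Banach theorem supplies test maps which show that the maximizer comes from a harmonic map, that this map can be chosen conformal, and that no arc has disappeared. The existence theory for extremal metrics is not used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Lawson's work of 1970 \cite{Lawson} realizes every closed orientable surface as an embedded minimal surface in $\Sph^3$. Closed nonorientable surfaces do not embed in $\Sph^3$, so for them the question begins in $\Sph^4$. There, the Veronese surface and one of Lawson's Klein bottles were the only known examples until Karpukhin, Kusner, McGrath, and Stern proved the following.

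\begin{theorem}[{\cite[Theorem 1.1]{KKMS2}}]
\label{Tmain}
For every $\gamma\geq 1$, the closed nonorientable surface of genus $\gamma$ has a minimal embedding in the round $\Sph^4$ whose area is less than $8\pi$ and whose coordinate functions are first Laplace eigenfunctions of the induced metric.
\end{theorem}

This article gives a simpler proof of Theorem \ref{Tmain}. We assume only textbook material: the Sobolev embedding and trace theorems, elliptic regularity and analyticity, the theorems of Hahn--Banach, Brouwer, and Jordan, and uniformization of the disk. The other results of \cite{KKMS2}, such as the exponential count of embeddings, are not treated.

\subsection{Equivariant eigenvalue optimization}
By a theorem of Nadirashvili \cite{Nad}, a metric maximizing $\lambda_1\cdot\area$ is induced by a branched minimal immersion into some sphere. In \cite{KKMS2} this functional is maximized among metrics invariant under a finite group, for instance $D_2=\mathbb Z_2\times\mathbb Z_2$ acting on four copies of a labelled polygon. That proof classifies the equivariant degenerations of the surface and argues by induction on the genus. It relies on the existence criterion \cite[Theorem 7.7]{KKMS1}, on the orientable case \cite[Theorem 8.7]{KKMS1}, on the structure theory in \cite[Section 5]{KKMS1}, and on an equivariant version of the cross-cap analysis in \cite[Section 3]{KPS}.

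We keep the $D_2$-surfaces of \cite{KKMS2} and dispense with the rest by means of three observations.
\begin{itemize}
\item The polygon can be kept equal to the unit disk, with only its vertices moving. A degeneration is then a collision of vertices. If collisions are allowed, a maximizer exists by weak compactness of measures (Proposition \ref{Pmax}).
\item Convex duality turns maximality into a supply of test maps of small energy (Lemma \ref{Ldual}). The same lemma gives harmonicity, conformality, and the right topology.
\item Adding a cross-cap amounts to relabelling a short boundary arc around a vertex. The trace theorem is enough to measure the effect of this change (Proposition \ref{Pedge}).
\end{itemize}

Several ingredients are borrowed, although all are proved here. The reduction to four boundary value problems and the multiplicity bound come from \cite{KKMS2}, the latter going back to Cheng \cite{Cheng}. The area bound is Hersch's argument \cite{Hersch}, used with a reflection as in \cite{KKMS1}, and embeddedness is the Li--Yau inequality \cite{LiYau}. Eigenvalues of measures were studied by Kokarev \cite{Kokarev}. Working directly with a limiting measure, and with maps to the unit sphere of $\ell^2$, follows Vinokurov \cite{Vin1,Vin2}. Lemma \ref{Ldual} plays the role of the balanced maps of \cite[Proposition 2.2]{KPS}, which are obtained there from the min-max theory of \cite{KS1}; a related duality between eigenvalues and energy appears in \cite{CFS}. The separation argument for conformality is in the spirit of \cite{Nad}. Finally, the idea of excluding a degeneration by producing an eigenmap whose differential vanishes at a point is due to Petrides \cite{Petrides} and, for cross-caps, to Karpukhin--Petrides--Stern \cite{KPS}.

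\subsection{Outline of the paper}
Section \ref{Smodels} describes the surfaces. Section \ref{Sopt} solves the maximization problem and produces a harmonic map. Section \ref{Smain} proves Theorem \ref{Tmain}. Two general facts about harmonic maps are proved in Appendix \ref{Sapp}.

\section{Models for nonorientable surfaces}
\label{Smodels}

\subsection{Labelled disks}
Let $\D\subset\mathbb C$ be the open unit disk, and write $D_2=\{1,\rho_1,\rho_2,\rho_3\}$.

\begin{definition}
A \emph{labelling} $P$ consists of a finite set of \emph{vertices} in $\partial\D$ and a label $1$, $2$, or $3$ for each component (\emph{edge}) of their complement, such that the labels on the two sides of each vertex differ. We write $A_i$ for the union of the edges labelled $i$, and $m_i$ for their number. A labelling is \emph{nontrivial} if it has a vertex.
\end{definition}

For nontrivial $P$, let $M_P$ be obtained from $D_2\times\Dbar$ by identifying $(\rho,p)$ with $(\rho\rho_i,p)$ whenever $p\in\overline{A_i}$. The group $D_2$ acts on $M_P$, and we identify $\Dbar$ with the image of $\{1\}\times\Dbar$.

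\begin{lemma}
\label{Lmodel}
Let $P$ be nontrivial. Then the following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $M_P$ is a closed connected surface with a $D_2$-invariant conformal structure extending that of $\D$.
\item $\chi(M_P)=4-(m_1+m_2+m_3)$.
\item If all three labels occur, then $M_P$ is nonorientable.
\end{enumerate}
\end{lemma}

\begin{proof}
Schwarz reflection gives charts along the edges. At a vertex $p$ between labels $a$ and $b$, let $t$ be a M\"obius or anti-M\"obius map of $\D$ onto the upper half-plane, with $t(p)=0$ and with $A_a$ to the right of $0$. Then $\zeta=\sqrt t$ maps $\D$ onto a quadrant, and the four copies of $\D$ fit together into a chart around $p$ in which
\begin{equation}
\label{Echart}
\rho_a(\zeta)=\bar\zeta,\qquad \rho_b(\zeta)=-\bar\zeta,\qquad \rho_a\rho_b(\zeta)=-\zeta .
\end{equation}
All four copies contain $p$, so (i) holds. With $m=m_1+m_2+m_3$, the surface has $4$ faces, $2m$ edges, and $m$ vertices, which gives (ii). In (iii), each $\rho_i$ is a reflection near $A_i$ and so would reverse an orientation of $M_P$. This is incompatible with $\rho_1\rho_2=\rho_3$.
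\end{proof}

\subsection{Functions on $M_P$}
\label{sstypes}
Give $M_P$ any smooth invariant metric in its conformal class. A function $f$ on $M_P$ has \emph{type $0$} if it is invariant. It has \emph{type $i\in\{1,2,3\}$} if $f\circ\rho_i=f$ and $f\circ\rho_j=-f$ for $j\neq i$. Every function is uniquely a sum of functions of the four types.

The Dirichlet integral is conformally invariant, and near a vertex the area element of $M_P$ is comparable to $|t|^{-1}$ times that of $\D$. Hence restriction to $\D$ identifies the type $0$ part of $H^1(M_P)$ with $H^1(\D)$, and the type $i$ part with
\[
H_i=\{f\in H^1(\D): f=0\text{ on }\partial\D\setminus A_i\},\qquad i=1,2,3,
\]
with equivalent norms. The Lipschitz functions on $\Dbar$ which vanish on $\partial\D\setminus A_i$ form a dense subspace $L_i(P)\subset H_i$.

\subsection{A closed class of labellings}
From now on, fix positive integers $n_1,n_2,n_3$, each at most the sum of the other two. Let $\Pcal$ be the set of labellings with $m_i\leq n_i$ for all $i$.

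\begin{lemma}
\label{Lcomb}
Suppose that $P\in\Pcal$ is nontrivial and $m_i<n_i$ for some $i$. Then there are a label $c$ with $m_c<n_c$ and a vertex at which the other two labels meet.
\end{lemma}

\begin{proof}
If a label is absent, take it as $c$ and use any vertex. Otherwise let $j,k$ be the labels different from $i$. If they meet at a vertex, take $c=i$. If they do not, then every second edge is labelled $i$, so $m_j+m_k=m_i<n_i\leq n_j+n_k$. Thus $m_j<n_j$, say, and we take $c=j$ and an endpoint of an edge labelled $k$.
\end{proof}

\section{Eigenvalue optimization on the disk}
\label{Sopt}

Write $E(f)=\int_\D|df|^2$, and let $\|\cdot\|$ be the norm of $H^1(\D)$. For vector-valued maps, quadratic quantities are summed over the components. By \emph{cutoffs} at a finite set $S$ we mean the usual logarithmic ones: Lipschitz functions $0\leq\eta\leq1$ which equal $1$ near $S$, whose supports shrink to $S$, and for which $E(\eta)\to0$.

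\subsection{Existence of a maximizer}

\begin{definition}
A nonzero finite measure $\nu$ on $\Dbar$ without atoms is \emph{admissible} for $P$ if
\begin{align}
\label{EN}
\min_{c\in\R}\int(f-c)^2\,d\nu&\leq E(f)&&\text{for all Lipschitz }f,\\
\label{EM}
\int f^2\,d\nu&\leq E(f)&&\text{for all }f\in L_i(P),\ i=1,2,3.
\end{align}
Let $\Lambda$ be the supremum of $\nu(\Dbar)$ over all $P\in\Pcal$ and all $\nu$ admissible for $P$.
\end{definition}

A trivial labelling has no admissible measure, as $f=1$ in \eqref{EM} shows. For a nontrivial labelling, small multiples of area are admissible by the Poincar\'e inequality. Thus $\Lambda>0$.

Let $y(w)=(2w,1-|w|^2)/(1+|w|^2)$ be the conformal map of $\Dbar$ onto a hemisphere, so that $|y|=1$ and $E(y)=4\pi$. Call $\nu$ \emph{centered} if $\int y_1\,d\nu=\int y_2\,d\nu=0$.

\begin{proposition}
\label{Pmax}
We have $\Lambda\leq4\pi$, and $\Lambda$ is attained by a nontrivial $P\in\Pcal$ and a centered measure $\nu$ admissible for $P$.
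\end{proposition}

\begin{proof}
Let $\nu$ be admissible. For $a\in\D$, consider the $\nu$-mean of the function $w\mapsto(y_1,y_2)\big(\frac{w+a}{1+\bar aw}\big)$. Since $\nu$ has no atoms, this map of $a$ extends continuously by the identity on $\partial\D$, so it has a zero. After moving $P$ and $\nu$ by a M\"obius transformation, we may therefore assume that $\nu$ is centered. Adding \eqref{EN} for $y_1,y_2$ and \eqref{EM} for $y_3$ gives $\nu(\Dbar)\leq4\pi$.

Now take a centered maximizing sequence $(P_j,\nu_j)$. Along a subsequence, the $\nu_j$ converge weakly to a centered measure $\nu$ of mass $\Lambda$, the cyclic sequence of labels is constant, and the vertices converge to the points of a finite set $S$. Discard the edges which shrink to points, and merge neighboring edges with equal labels. This gives $P\in\Pcal$ such that each compact subset of $A_i\setminus S$ lies in $A_i(P_j)$ for large $j$. Inequality \eqref{EN} passes to the limit. So does \eqref{EM}, for those $f\in L_i(P)$ which vanish near $S\cup(\partial\D\setminus A_i)$.

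Cutoffs at a point $q$ in \eqref{EN} give $\nu(\{q\})\big(\Lambda-\nu(\{q\})\big)=0$. If $\nu$ had an atom, it would therefore be a point mass, located at $0$ because $\nu$ is centered. Cutoffs at $0$ in \eqref{EM} exclude this. Finally, for any $f\in L_i(P)$, apply \eqref{EM} to $(1-\eta)(|f|-\delta)_+$, where $\eta$ runs through cutoffs at $S$, and then let $\delta\to0$. Since $\nu(S)=0$, we obtain \eqref{EM} for $f$. Hence $\nu$ is admissible for $P$.
\end{proof}

We fix this pair $(P,\nu)$ for the rest of the proof, and put $M=M_P$. Since $\nu$ does not charge the vertices, there is $\xi$ in some $L_i(P)$ with $\int\xi^2d\nu>0$. For Lipschitz $f$ with $\nu$-mean $\bar f$, inequalities \eqref{EN} and \eqref{EM} give
\[
|\bar f|\,\|\xi\|_{L^2(\nu)}\leq\|\xi f\|_{L^2(\nu)}+\|\xi(f-\bar f)\|_{L^2(\nu)}\leq C\|f\|,
\]
and hence $\|f\|_{L^2(\nu)}\leq C\|f\|$. The identity on Lipschitz functions thus extends to a bounded map $H^1(\D)\to L^2(\nu)$. By approximation, this map respects products of bounded functions. Define
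\[
Q(f,f')=\int_\D\langle df,df'\rangle-\int ff'\,d\nu,
\qquad
H_0=\Big\{f\in H^1(\D):\int f\,d\nu=0\Big\},
\]
and write $Q(f)=Q(f,f)$. Admissibility says that
\begin{equation}
\label{EQ}
Q\geq0\quad\text{on each of }H_0,H_1,H_2,H_3 .
\end{equation}
Let $\Ecal_i=\{f\in H_i:Q(f)=0\}$. By the Cauchy--Schwarz inequality, each $f\in\Ecal_i$ satisfies $Q(f,\cdot)=0$ on $H_i$. When $i=0$ this holds on all of $H^1(\D)$, because $Q(f,1)=0$.

\subsection{Test maps}
Apart from the bound $\nu(\Dbar)=\Lambda$, maximality enters the proof only through the next lemma.

\begin{lemma}
\label{Ldual}
Let $P'\in\Pcal$, let $\delta>0$, and let $g$ be a smooth metric on $\Dbar$ which is Euclidean near $\partial\D$, with Dirichlet integral $E_g$. For some $N$, there is a Lipschitz map $u=(z,x_1,x_2,x_3):\Dbar\to\R^N\times\R^3$ such that
\begin{equation}
\label{Etest}
\int z\,d\nu=0,\qquad x_i\in L_i(P'),\qquad E_g(u)\leq\Lambda+\delta,
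\end{equation}
and $|u|\geq1$ everywhere.
\end{lemma}

\begin{proof}
Let $\mathcal C\subset C(\Dbar)$ be the set of functions $|u|^2$, where $u$ satisfies \eqref{Etest} and $N$ is arbitrary. This set is convex. Indeed, given $u,u'$ and $s\in[0,1]$, the map with components
\[
\big(\sqrt s\,z,\sqrt{1-s}\,z'\big)\quad\text{and}\quad\big(sx_i^2+(1-s)(x_i')^2\big)^{1/2}
\]
satisfies \eqref{Etest} and has squared norm $s|u|^2+(1-s)|u'|^2$.

Suppose that $\mathcal C$ misses the open convex set $\{F\in C(\Dbar):F>1\}$. By the Hahn--Banach theorem, there is a nonzero signed measure $\mu$ with $\int|u|^2d\mu\leq\int F\,d\mu$ whenever $|u|^2\in\mathcal C$ and $F>1$. Necessarily $\mu\geq0$, and we normalize it by $\mu(\Dbar)=\Lambda+\delta$. Taking $u$ with one nonzero component and scaling, we find that
\[
\int f^2\,d\mu\leq E_g(f)
\]
for all $f\in L_i(P')$, and for all Lipschitz $f$ with $\int f\,d\nu=0$. Applied to cutoffs at a point minus their $\nu$-means, this shows that $\mu$ has no atoms. It also gives \eqref{EN} and \eqref{EM} for $\mu$, $P'$, and $E_g$. A conformal diffeomorphism from $(\Dbar,g)$ to the standard closed disk now carries $\mu$ to a measure of mass $\Lambda+\delta$ which is admissible for a labelling in $\Pcal$. This contradicts the definition of $\Lambda$.
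\end{proof}

Since $|u|\geq1$ and $\nu(\Dbar)=\Lambda$, these maps satisfy
\begin{equation}
\label{EQu}
Q(u)\leq E(u)-\Lambda .
\end{equation}

\subsection{The harmonic map}

\begin{proposition}
\label{Pharm}
There is a function $V\geq0$ on $M$ with the following properties.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $V$ is smooth, invariant, and positive almost everywhere, and $\nu=V\,dA_M$ on $\Dbar$.
\item $\int_M|df|^2\geq\int_MVf^2$ whenever $f\in H^1(M)$ and $\int_MVf=0$.
\item Each $f\in\Ecal_i$, extended to $M$ with type $i$, solves $\Delta f+Vf=0$ and is real analytic in conformal charts.
\item There is a map $(z,x_1,x_2,x_3)$ into the unit sphere of some $\R^N\times\R^3$ with $z_k\in\Ecal_0$ and $x_i\in\Ecal_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $u^j$ from Lemma \ref{Ldual}, with $P'=P$, $g$ Euclidean, and $\delta=1/j$. Put $v^j=u^j/|u^j|$. Then $E(v^j)\leq\Lambda+1/j$, and by \eqref{EQ},
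\[
\int|u^j-v^j|\,d\nu\leq\int(|u^j|^2-1)\,d\nu\leq E(u^j)-\Lambda\leq1/j .
\]
So the $\nu$-mean of the $z$-part of $v^j$ tends to zero. Expand this $z$-part as $\sum_ka^j_ke_k$ in the orthonormal Neumann eigenfunctions $e_1,e_2,\dots$ of the Euclidean disk, regarding the coefficients as vectors in $\ell^2$. After an orthogonal transformation depending on $j$, we may assume that $a_k^j\in\R^k\subset\ell^2$ for every $k$. The energy bound makes the tails of these series uniformly small in $L^2$. Hence a subsequence of the $v^j$ converges in $L^2(\D;\ell^2\times\R^3)$ to a map $u=(z,x_1,x_2,x_3)$, each component converging weakly in $H^1$. We obtain
\[
|u|=1\text{ a.e.},\qquad E(u)\leq\Lambda,\qquad z_k\in H_0,\qquad x_i\in H_i .
\]

List all the components of $u$ as $u_k$. The series $\sum u_k^2=1$ converges in $H^1(\D)$, so it also converges to $1$ in $L^2(\nu)$. Therefore $\sum Q(u_k)=E(u)-\Lambda\leq0$, and \eqref{EQ} forces $z_k\in\Ecal_0$ and $x_i\in\Ecal_i$. For every Lipschitz $\xi$ it follows that
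\[
0=\sum_kQ(u_k,\xi u_k)=\int_\D\xi|du|^2-\int\xi\,d\nu .
\]
Extend $u$ to a map $U$ on $M$, with $z$ of type $0$ and $x_i$ of type $i$, and set $V=|dU|^2$. We have just shown that $\nu=V\,dA_M$ on $\Dbar$.

The four types are mutually orthogonal for the form $\int_M|df|^2-Vf^2$, and on each type this form equals $4Q$. Thus \eqref{EQ} gives (ii), and elements of $\Ecal_i$ extend to weak solutions of $\Delta f+Vf=0$. In particular, $\Delta U+|dU|^2U=0$. By Lemma \ref{Lreg}, $U$ takes values in a finite-dimensional subspace and is real analytic in conformal charts. Since $\nu\neq0$, items (i), (iii), and (iv) follow.
\end{proof}

\subsection{Multiplicity and area bounds}

\begin{lemma}
\label{Lmult}
The following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\dim\Ecal_i\leq1$ for $i=1,2,3$.
\item $Q(f)>0$ for every nonzero $f\in H^1_0(\D)$, and $\Lambda<4\pi$.
\item $\dim\Ecal_0\leq2$.
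\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\geq1$ and $0\neq f\in\Ecal_i$. Then $|f|\in\Ecal_i$, and its extension is nonnegative and superharmonic on the connected open set $\D\cup A_i\cup\rho_i\D$ (on $\D$, if $A_i$ is empty). So $f$ has no zero in $\D\cup A_i$, which proves (i). Choosing $i$ with $A_i\neq\varnothing$, we see that $H^1_0(\D)\subset H_i$ contains no nonzero element of $\Ecal_i$. This is the first part of (ii). Since $\nu$ is centered, $4\pi-\Lambda=Q(y_1)+Q(y_2)+Q(y_3)>0$.

For (iii), first note that a nonzero $f\in\Ecal_0$ has at most two nodal domains in $\D$. Indeed, each nodal domain $\Omega$ satisfies $Q(f1_\Omega)=Q(f,f1_\Omega)=0$. If there were three, a nontrivial combination of two of the functions $f1_\Omega$ would lie in $\Ecal_0$ and vanish on the third domain, contrary to analyticity.

If $\dim\Ecal_0\geq3$, some nonzero $f\in\Ecal_0$ vanishes together with its tangential derivative at a point $p$ of an edge. Since $f$ is even across the edge, its leading Taylor term at $p$ is a multiple of $r^k\cos k\theta$ with $k\geq2$, where $\D$ corresponds to $0<\theta<\pi$. After a change of sign, there are thus three short arcs leaving $p$ into $\D$ on which $f$ is, in order, positive, negative, and positive. Join the outer two within the connected set $\{f>0\}\cap\D$. This gives a Jordan curve in $\D\cup\{p\}$ which encloses the middle arc, and hence the whole nodal domain $\Omega=\{f<0\}\cap\D$. Then $f1_\Omega\in H^1_0(\D)$ and $Q(f1_\Omega)=0$, contradicting (ii).
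\end{proof}

\section{Main results with $D_2$-symmetry}
\label{Smain}

\subsection{Eigenmaps}
Let $\Kcal$ be the set of maps $u=(z_1,z_2,x_1,x_2,x_3)$ with $z_k\in\Ecal_0$, $x_i\in\Ecal_i$, and $|u|=1$. We regard them as maps $M\to\Sph^4$. From $\Delta u+Vu=0$ and $\Delta|u|^2=0$ we get
\begin{equation}
\label{EV}
|du|^2=V\quad\text{for every }u\in\Kcal ,
\end{equation}
so these maps are harmonic.

By Lemma \ref{Lmult}, any finite list of functions in $\Ecal_0$ can be reduced by an orthogonal transformation to two functions and a list of zeros. Likewise, a list in $\Ecal_i$, $i\geq 1$, can be reduced to one function. Hence $\Kcal$ is nonempty, by Proposition \ref{Pharm}(iv). Applying the same reduction to $(\sqrt s\,u,\sqrt{1-s}\,u')$ shows that the tensors $du\otimes du=\sum_kdu_k\otimes du_k$, $u\in\Kcal$, form a convex set. This set is compact and spans a finite-dimensional space.

Given a map $u=(z,x_1,x_2,x_3)$ from Lemma \ref{Ldual}, we write
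\[
u=\phi+\psi,
\]
where $\phi$ is obtained by projecting each $z_k$ to $\Ecal_0$ and each $x_i$ to $\Ecal_i$, orthogonally in $H^1(\D)$. The components of $\phi$ and $\psi$ corresponding to $x_i$ are denoted by $\phi_i$ and $\psi_i$.

\begin{lemma}
\label{Lcpt}
The following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item There is $\kappa>0$ such that $Q(f)\geq\kappa\|f\|^2$ for all $f\in H_i$ orthogonal to $\Ecal_i$, $i=0,1,2,3$. For $i\geq1$, this remains true if $f$ is only required to vanish on $\partial\D\setminus(A_i\cup I)$, where $I$ is a sufficiently short arc around a vertex.
\item Let $u^j=\phi^j+\psi^j$ be maps from Lemma \ref{Ldual} with $\limsup E(u^j)\leq\Lambda$ and $\|\psi^j\|\to0$. After orthogonal transformations of the $z$-variables, a subsequence converges in $H^1$ to an element of $\Kcal$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, there are $f_j$ orthogonal to $\Ecal_i$ with $\|f_j\|=1$ and $\limsup Q(f_j)\leq0$, which satisfy the boundary condition with arcs $I_j$ shrinking to the vertex. A weak limit $f$ lies in $H_i$ and is orthogonal to $\Ecal_i$. Since $V$ is smooth, the map $H^1(\D)\to L^2(\nu)$ is compact, so $Q(f)\leq0$ and $f=0$. Then $f_j\to0$ in $L^2(\D)$ and in $L^2(\nu)$ along a subsequence, so $Q(f_j)\to1$, a contradiction.

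In (ii), we may arrange that $\phi^j$ has only two $z$-components. As $E^{1/2}$ is a norm on each of the finite-dimensional spaces $\Ecal_i$, a subsequence of the $\phi^j$ converges to a map $u$ with components in these spaces. The $u^j$ have the same limit, so $|u|\geq1$, while $\int|u|^2d\nu=E(u)\leq\Lambda=\nu(\Dbar)$. Since $V>0$ almost everywhere, $|u|=1$.
\end{proof}

\subsection{Conformality}

\begin{proposition}
\label{Pconf}
Some $u\in\Kcal$ is weakly conformal.
\end{proposition}

\begin{proof}
Let $h$ be a smooth trace-free symmetric $2$-tensor with compact support in $\D$. For small $s>0$, take $u^s$ from Lemma \ref{Ldual} with $P'=P$, $g=|dw|^2+sh$, and $\delta=s^2$. Then
\[
\Lambda+s^2\geq E_g(u^s)=E(u^s)-s\int_\D\langle h,du^s\otimes du^s\rangle+O(s^2)E(u^s).
\]
In particular $E(u^s)\leq\Lambda+O(s)$. By Lemma \ref{Lcpt}(i) and \eqref{EQu},
\[
\kappa\|\psi^s\|^2\leq Q(\psi^s)=Q(u^s)\leq E(u^s)-\Lambda .
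\]
Thus $\|\psi^s\|\to0$ and $E(u^s)\geq\Lambda$. Insert the latter bound in the first display and divide by $s$. Letting $s\to0$ and using Lemma \ref{Lcpt}(ii), we find $u\in\Kcal$, depending on $h$, with
\begin{equation}
\label{Esep}
\int_\D\langle h,du\otimes du\rangle\geq0 .
\end{equation}

The trace-free parts of the tensors $du\otimes du$, $u\in\Kcal$, form a compact convex subset of a finite-dimensional space. Every linear functional on that space is given by integration against some $h$ as above. By \eqref{Esep}, no such functional is negative on the whole subset, so the subset contains $0$.
\end{proof}

\begin{corollary}
\label{Cemb}
The map $u:M\to\Sph^4$ of Proposition \ref{Pconf} is a minimal embedding of area $2\Lambda<8\pi$. In particular, $V>0$ everywhere on $M$.
\end{corollary}

\begin{proof}
The map is harmonic and weakly conformal. By \eqref{EV} its area is $\frac12\int_MV=2\Lambda$, which is less than $8\pi$ by Lemma \ref{Lmult}(ii). Now apply Lemma \ref{LLY}.
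\end{proof}

\subsection{No edge is missing}

\begin{proposition}
\label{Pedge}
The labelling $P$ has $m_i=n_i$ for $i=1,2,3$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{Lcomb}, there is a vertex $p$ between labels $a$ and $b$ such that the third label $c$ has $m_c<n_c$. We use the coordinates $t=\zeta^2$ of \eqref{Echart} at $p$. For small $\eps>0$, let $I$ be the boundary arc $\{-\eps<t<\eps\}$. Giving $I$ the label $c$ produces a labelling $P'\in\Pcal$. Take $u=\phi+\psi$ from Lemma \ref{Ldual} for this $P'$, with $g$ Euclidean and $\delta=\eps^2$. Then $x_a\in H_a$ and $x_b\in H_b$ vanish on $I$, while $x_c$ vanishes on $\partial\D\setminus(A_c\cup I)$.

Below, $C$ denotes constants independent of $\eps$. The Poincar\'e inequality gives $\|\phi\|\leq\|u\|\leq C$. Since the $\Ecal_i$ are finite-dimensional, $\phi$ is uniformly bounded in $C^2(M)$. The trace embedding $H^1(\D)\to L^5(\partial\D)$ and H\"older's inequality give
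\begin{equation}
\label{Etrace}
\int_I|f|\leq C\eps^{4/5}\|f\|\qquad\text{for all }f\in H^1(\D).
\end{equation}

We first estimate $\psi$. All components other than $x_c$ satisfy the original constraints, so they contribute nothing to $Q(\phi,\psi)$. The normal derivative $\partial_{\mathbf n}\phi_c$ vanishes on $A_c$, and $\psi_c$ vanishes on $\partial\D\setminus(A_c\cup I)$. Green's formula therefore gives
\[
Q(\phi,\psi)=\int_I\psi_c\,\partial_{\mathbf n}\phi_c .
\]
By \eqref{Echart}, $\phi_c$ is even in $\zeta$, so its gradient in the coordinate $\zeta$ is $O(|\zeta|)$. Its gradient in the coordinate $t=\zeta^2$ is thus bounded, and $|\partial_{\mathbf n}\phi_c|\leq C$ on $I$. Combining \eqref{EQu}, Lemma \ref{Lcpt}(i), and \eqref{Etrace}, we obtain
\[
\eps^2\geq Q(u)=Q(\psi)+2Q(\phi,\psi)\geq\kappa\|\psi\|^2-C\eps^{4/5}\|\psi\| .
\]
Hence $\|\psi\|\leq C\eps^{4/5}$.

Next, \eqref{Echart} shows that $\phi_a=\alpha\operatorname{Re}\zeta+O(|\zeta|^2)$ for some $\alpha\in\R$. Thus $\phi_a=\alpha\sqrt t+O(t)$ for $0<t<\eps$. On the other hand, $\phi_a=-\psi_a$ on $I$. Using \eqref{Etrace} once more,
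\[
|\alpha|\,\eps^{3/2}\leq C\int_I|\psi_a|+C\eps^2\leq C\eps^{8/5}.
\]
Since $8/5>3/2$, the differential of $\phi_a$ at $p\in M$ tends to zero as $\eps\to0$. The same argument on $-\eps<t<0$ applies to $\phi_b$.

By Lemma \ref{Lcpt}(ii), letting $\eps\to0$ yields an element of $\Kcal$ with $dx_a(p)=dx_b(p)=0$. Its remaining components $z_1,z_2,x_c$ are even in $\zeta$, so their differentials vanish at $p$ as well. Then \eqref{EV} gives $V(p)=0$, contradicting Corollary \ref{Cemb}.
\end{proof}

\subsection{Conclusion}

\begin{theorem}
\label{TD2}
Let $n_1,n_2,n_3$ be positive integers, each at most the sum of the other two. There is a labelling $P$ with exactly $n_i$ edges labelled $i$ for which the following hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $M_P$ is nonorientable of genus $n_1+n_2+n_3-2$.
\item There is a $D_2$-equivariant minimal embedding $u:M_P\to\Sph^4$ of area less than $8\pi$.
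\item The coordinates of $u$ are first eigenfunctions of the induced metric.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) follows from Proposition \ref{Pedge} and Lemma \ref{Lmodel}, and item (ii) is Corollary \ref{Cemb}. By \eqref{EV}, the induced metric is $V/2$ times the background metric. So Proposition \ref{Pharm}(ii) says that its first nonzero eigenvalue is at least $2$, and Proposition \ref{Pharm}(iii) says that the coordinates solve $\Delta u+2u=0$ in this metric. None of them vanishes identically, since $M_P$ does not embed in $\Sph^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Write $\gamma+2=n_1+n_2+n_3$ with positive integers differing from each other by at most one, and apply Theorem \ref{TD2}.
\end{proof}

\appendix
\section{Facts about harmonic maps to spheres}
\label{Sapp}

In this appendix, $M$ is any closed connected Riemannian surface.

\subsection{Regularity}
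The following is a two-dimensional counterpart of results of Vinokurov \cite{Vin1}; see also \cite[Section 3]{KS2} for the use of stability in such estimates. No novelty is claimed for it.

\begin{lemma}
\label{Lreg}
Let $U\in H^1(M;\ell^2)$ satisfy $|U|=1$ and $\Delta U+VU=0$ weakly, where $V=|dU|^2$. Suppose that $\int_M|df|^2\geq\int_MVf^2$ for all bounded $f\in H^1(M)$ with $\int_MVf=0$. Then $U$ takes values in a finite-dimensional subspace, and it is real analytic in conformal charts.
\end{lemma}

\begin{proof}
Every point has a neighborhood $B$ such that
\begin{equation}
\label{Estab}
\int Vf^2\leq\int|df|^2\quad\text{for all bounded $f\in H^1(M)$ supported in }B .
\end{equation}
Otherwise, there are functions violating this inequality with arbitrarily small supports around the point. Using cutoffs, we can make them vanish near the point, and so we can find two with disjoint supports. A nontrivial combination of these two has $\int Vf=0$, contradicting the hypothesis.

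We work in conformal coordinates on $B$, with the Euclidean metric. Fix $\xi\in C_c^\infty(B)$ and a unit vector $e$. For small $\tau$, let $U_\tau,V_\tau$ be the translates of $U,V$ by $\tau e$, and put $w=U_\tau-U$ and $v=U_\tau+U$. Since $w\cdot U_\tau=-w\cdot U=\frac12|w|^2$, testing the equation $-\Delta w=V_\tau U_\tau-VU$ with $\xi^2w$ gives
\[
\int|d(\xi w)|^2-\int|w|^2|d\xi|^2=\int\tfrac12(V_\tau+V)\,\xi^2|w|^2\leq\int\big|d(\xi|w|)\big|^2,
\]
where we used \eqref{Estab} and its translate. Equivalently,
\[
\int\xi^2\Big(|dw|^2-\big|d|w|\big|^2\Big)\leq\int|w|^2|d\xi|^2 .
\]
Where $w\neq0$, the expression in parentheses is the squared norm of the part of $dw$ orthogonal to $w$. Since $v\cdot w=0$ and $|v|\leq2$, it is at least $\frac14(v\cdot\partial_ew)^2=\frac14(w\cdot\partial_ev)^2$. The last bound is trivial where $w=0$. As $\tau\to0$, we have $w/\tau\to\partial_eU$ and $\partial_ev\to2\partial_eU$ in $L^2_{\mathrm{loc}}$. Dividing by $\tau^2$ and applying Fatou's lemma, we get
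\[
\int\xi^2|\partial_eU|^4\leq\int|\partial_eU|^2|d\xi|^2 .
\]
Thus $V\in L^2(M)$.

Since $H^1(M)\subset L^4(M)$ compactly, the weak solutions of $\Delta f+Vf=0$ form a finite-dimensional space. This space contains all components of $U$, so $U$ takes values in a finite-dimensional subspace. Now $\Delta U\in L^2$ gives $dU\in L^q$ for all $q<\infty$, and bootstrapping shows that $U$ is smooth. Smooth solutions of analytic elliptic systems are analytic \cite{Morrey}.
\end{proof}

\subsection{Minimal immersions of small area}
We include a proof of the Li--Yau criterion \cite{LiYau} which allows branch points.

\begin{lemma}
\label{LLY}
A nonconstant, smooth, weakly conformal harmonic map $u:M\to\Sph^4$ of area less than $8\pi$ is an embedding.
\end{lemma}

\begin{proof}
Fix $q\in u(M)$, and put $f=u\cdot q$ and $V=|du|^2$. Harmonicity gives $\Delta f=-Vf$, and conformality gives $|df|^2\leq\frac V2(1-f^2)$. Hence, away from $u^{-1}(q)$,
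\begin{equation}
\label{Elog}
\Delta\log(1-f)=\frac{Vf}{1-f}-\frac{|df|^2}{(1-f)^2}\geq-\frac V2 .
\end{equation}
At $p\in u^{-1}(q)$, the leading Taylor term of the analytic map $u-q$ in a conformal coordinate $\zeta$ is harmonic. It therefore equals $\operatorname{Re}(a\zeta^{k})$ for some $k=k(p)\geq1$ and $0\neq a\in\mathbb C^5$, and conformality gives $a\cdot a=0$. So the leading Taylor term of $1-f=\frac12|u-q|^2$ is a positive multiple of $|\zeta|^{2k}$. In particular $u^{-1}(q)$ is finite, and the flux of $\nabla\log(1-f)$ out of a shrinking disk around $p$ tends to $4\pi k(p)$. Integrating \eqref{Elog} over the complement of these disks gives
\[
4\pi\sum_{p\in u^{-1}(q)}k(p)\leq\frac12\int_MV<8\pi .
\]
Thus $q$ has exactly one preimage, and $du$ is injective there.
\end{proof}

\begin{thebibliography}{KKMS26}

\bibitem[Che76]{Cheng}
S.-Y. Cheng, \emph{Eigenfunctions and nodal sets}, Comment. Math. Helv. \textbf{51} (1976), 43--55.

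\bibitem[CFS25]{CFS}
J. Choe, A. Fraser, and R. Schoen, \emph{Free boundary minimal surfaces in products of balls}, arXiv:2510.17729.

\bibitem[Her70]{Hersch}
J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem[KKMS24]{KKMS1}
M. Karpukhin, R. Kusner, P. McGrath, and D. Stern, \emph{Embedded minimal surfaces in $\Sph^3$ and $\mathbb B^3$ via equivariant eigenvalue optimization}, arXiv:2402.13121.

\bibitem[KKMS26]{KKMS2}
M. Karpukhin, R. Kusner, P. McGrath, and D. Stern, \emph{Nonorientable minimal surfaces embedded in the round $4$-sphere}, arXiv:2608.23890.

\bibitem[KPS25]{KPS}
M. Karpukhin, R. Petrides, and D. Stern, \emph{Existence of metrics maximizing the first Laplace eigenvalue on closed surfaces}, arXiv:2505.05293.

\bibitem[KS20]{KS1}
M. Karpukhin and D. Stern, \emph{Min-max harmonic maps and a new characterization of conformal eigenvalues}, arXiv:2004.04086.

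\bibitem[KS22]{KS2}
M. Karpukhin and D. Stern, \emph{Existence of harmonic maps and eigenvalue optimization in higher dimensions}, arXiv:2207.13635.

\bibitem[Kok14]{Kokarev}
G. Kokarev, \emph{Variational aspects of Laplace eigenvalues on Riemannian surfaces}, Adv. Math. \textbf{258} (2014), 191--239.

\bibitem[Law70]{Lawson}
H. B. Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. (2) \textbf{92} (1970), 335--374.

\bibitem[LY82]{LiYau}
P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. \textbf{69} (1982), 269--291.

\bibitem[Mor58]{Morrey}
C. B. Morrey, Jr., \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem[Nad96]{Nad}
N. Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of surfaces}, Geom. Funct. Anal. \textbf{6} (1996), 877--897.

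\bibitem[Pet24]{Petrides}
R. Petrides, \emph{Geometric spectral optimization on surfaces}, arXiv:2410.13347.

\bibitem[Vin25]{Vin1}
D. Vinokurov, \emph{Maximizing higher eigenvalues in dimensions three and above}, arXiv:2506.09328.

\bibitem[Vin26]{Vin2}
D. Vinokurov, \emph{Eigenvalue optimization via a first-variation formula}, arXiv:2606.31869.

\end{thebibliography}

\end{document}
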